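\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\co}{\operatorname{co}}
\newcommand{\conorm}[1]{/\hspace{-0.9mm}/#1/\hspace{-0.9mm}/}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Global Inversion of Nonsmooth Maps]{Global Inversion of Nonsmooth Maps between Banach spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Jaramillo, Lajara and Madiedo on the global inversion of continuous maps whose pseudo-Jacobian satisfies the Hadamard integral condition. One variational lemma is used twice: in the domain it gives surjectivity, and in a space of paths it gives injectivity. Only the Hahn--Banach theorem and Ekeland's principle are quoted.
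\end{abstract}

\maketitle

\section{Introduction}

A locally invertible map need not have a global inverse, and the classical remedy is to limit how fast its derivative may degenerate. A $C^1$-map $f:X\to Y$ between Banach spaces, with invertible derivative everywhere, is a diffeomorphism onto $Y$ as soon as the {\it Hadamard integral condition}
$$
\int_0^{\infty} \inf_{\|x\|\leq t} \|f'(x)^{-1}\|^{-1}\,{\rm d}t=\infty
$$
holds. This goes back to Hadamard \cite{Hadamard} and L\'evy \cite{Levy}; for general Banach spaces see Plastock \cite{Plastock}.

\medskip

For locally Lipschitz maps of $\mathbb R^n$, the local inversion theorem is due to Clarke \cite{Clarke} and the global one to Pourciau \cite{Pourciau}. Jaramillo, Lajara and Madiedo \cite{JLM} extended the {\it pseudo-Jacobians} of Jeyakumar and Luc \cite{JL} to Banach spaces, and proved a Hadamard theorem for maps which are merely continuous \cite[Theorem 3.7]{JLM}. Their proof has two stages. First, a mean value theorem, a sum rule, an optimality condition and an open mapping theorem based on Ekeland's principle lead to a local inversion theorem. Then two theorems of John \cite{John} on local homeomorphisms are quoted, one for bijectivity and one for the images of balls, and a subdivision argument gives the Lipschitz estimate for the inverse. The later treatment of locally Lipschitz maps by Gut\'u and Jaramillo \cite{GJ} has the same two stages, with the global theorems of Ioffe \cite{Ioffe} in place of those of John.

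\medskip

The passage from local to global is traditionally made by path lifting and monodromy. Katriel \cite{Katriel} replaced these by a mountain pass theorem in metric spaces. The work closest to ours in method is that of Ivanov and Zlateva \cite{IZ}, who adapt an idea of Ekeland and S\'er\'e \cite{ES} to $C^1$-maps with $\sup_x\|f'(x)^{-1}\|<\infty$. They obtain a right inverse on a compact set $K$ by minimizing $\max_{y\in K}\|f(g(y))-y\|$ over $g\in C(K,X)$. Injectivity then follows from the local inverse function theorem and a continuation along a segment. Hamamdjiev and Zlateva \cite{HZ} extend this to certain continuously G\^ateaux differentiable maps. Both papers use the continuity of the derivative to decrease the functional, so their arguments do not cover the theorem of \cite{JLM}.

\medskip

The purpose of this note is to prove that theorem in full without any local or global inversion theorem, monodromy argument or mountain pass theorem. We begin by solving $f(x)=y$ globally, with an estimate. If now $f(a)=f(b)=y$, we minimize $\max_t\|f(p(t))-y\|$ over the paths $p$ from $a$ to $b$. The key observation is that the solvability just proved, applied separately at each $p(t)$, already produces a better path. Hence the lemma which solved $f(x)=y$ applies again, and gives a path from $a$ to $b$ inside the discrete set $f^{-1}(y)$. The functional is the usual mountain pass one, and applying Ekeland's principle to it is a known device (see \cite[Chapter 5]{AE}). What we contribute is this way of decreasing it, which needs no derivative, partition of unity or deformation lemma, and the resulting reduction of the whole theorem to one lemma.

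Section 2 recalls the definitions and draws two inequalities from them, each by one separation argument. Section 3 contains the variational lemma (Lemma \ref{zero}) and the proof of the theorem (Theorem \ref{main}). As a supplement, Corollary \ref{lip} shows that one hypothesis of the theorem, the chain rule condition, can be dropped for locally Lipschitz maps.

\section{Pseudo-Jacobians}

Throughout, $X$ and $Y$ are nonzero real Banach spaces, $U\subset X$ is open and $f:U\to Y$ is continuous. We write $B(x,r)$ for open balls, $\overline{B}_X$ for the closed unit ball, and $\mathcal L(X,Y)$ for the bounded linear operators. The convex hull and its norm closure are denoted by $\co$ and $\overline{\co}$. The {\it co-norm} of an operator $T$ and the {\it upper Dini derivative} of a real function $\varphi$ are
$$
\conorm{T}=\inf_{\|v\|=1}\|Tv\|,\qquad
\varphi'_+(x;v)=\limsup_{t\to0^+}\frac{\varphi(x+tv)-\varphi(x)}{t}.
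$$
All the numbered definitions in this note come from \cite{JLM}.

\begin{defn}
A nonempty set $Jf(x)\subset\mathcal L(X,Y)$ is a pseudo-Jacobian of $f$ at $x$ if
\begin{equation}\label{pj}
(y^*\circ f)'_+(x;v)\leq\sup_{T\in Jf(x)}\langle y^*,Tv\rangle
\quad\text{for all } y^*\in Y^*,\ v\in X.
\end{equation}
A choice of such a set for each $x\in U$ is a pseudo-Jacobian mapping $Jf$. For $V\subset U$ we put $Jf(V)=\bigcup_{x\in V}Jf(x)$.
\end{defn}

Call $f$ {\it $\alpha$-expanding} on $V$ if $\|f(u)-f(w)\|\geq\alpha\|u-w\|$ for all $u,w\in V$. The first inequality is obtained by separation, as in Clarke \cite{Clarke}.

\begin{prop}\label{expansion}
Let $U$ be convex, $Jf$ a pseudo-Jacobian mapping for $f$, and $\alpha>0$. If $\conorm{T}\geq\alpha$ for all $T\in\co Jf(U)$, then $f$ is $\alpha$-expanding on $U$.
\end{prop}

\begin{proof}
Let $u,u+v\in U$ with $v\neq0$. The convex set $\{Tv:T\in\co Jf(U)\}$ misses $B(0,\alpha\|v\|)$, so some $y^*$ of norm one is at most $-\alpha\|v\|$ on it. By \eqref{pj}, the continuous function
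$$
g(t)=\langle y^*,f(u+tv)-f(u)\rangle+\alpha\|v\|t
$$
satisfies $g'_+(t;1)\leq0$ on $[0,1)$, and $g(0)=0$. Hence $g(1)\leq0$. (Otherwise take $0<c<g(1)$; at the last $t\in[0,1]$ with $g(t)\leq ct$ we would have $g'_+(t;1)\geq c$.) It follows that $\|f(u+v)-f(u)\|\geq\alpha\|v\|$.
\end{proof}

For $y\in Y$ let $d_y=\|\cdot-y\|$. If $f(x)\neq y$, the subdifferential $\partial d_y(f(x))$ consists of the functionals $y^*$ of norm one with $\langle y^*,f(x)-y\rangle=\|f(x)-y\|$.

\begin{defn}
A pseudo-Jacobian mapping $Jf$ satisfies the chain rule condition if, whenever $x\in U$ and $y\neq f(x)$, the set
$$
A_{x,y}(f)=\{y^*\circ T:\ y^*\in\partial d_y(f(x)),\ T\in\overline{\co}\,Jf(x)\}\subset X^*
$$
is convex, $w^*$-closed, and a pseudo-Jacobian of $d_y\circ f$ at $x$.
\end{defn}

\begin{prop}\label{descent}
Let $Jf$ satisfy the chain rule condition, let $x\in U$ and $0<\alpha<\beta$. Suppose that each $T\in\co Jf(x)$ is an isomorphism with $\conorm{T}\geq\beta$. Then for every $y\neq f(x)$ there is $w\in U\setminus\{x\}$ with
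$$
\|f(w)-y\|\leq\|f(x)-y\|-\alpha\|w-x\|.
$$
\end{prop}

\begin{proof}
For $T\in\co Jf(x)$ we have $T(\overline{B}_X)\supset\beta\overline{B}_Y$, so $\|y^*\circ T\|\geq\beta$ when $\|y^*\|=1$. This inequality passes to $\overline{\co}\,Jf(x)$. Thus the $w^*$-closed convex set $A_{x,y}(f)$ misses the $w^*$-compact ball $\alpha\overline{B}_{X^*}$. Separating them strictly, we find a unit vector $v\in X$ with
$$
(d_y\circ f)'_+(x;v)\leq\sup_{x^*\in A_{x,y}(f)}\langle x^*,v\rangle<-\alpha.
$$
Take $w=x+tv$ with $t>0$ small.
\end{proof}

\section{Inversion of nonsmooth maps}

From now on $f$ is defined on all of $X$.

\begin{defn}
The regularity index of a pseudo-Jacobian mapping $Jf$ at $x$ is
$$
\alpha_{Jf}(x)=\sup_{r>0}\,\inf\{\conorm{T}:\ T\in\co Jf(B(x,r))\}.
$$
The mapping $Jf$ is regular at $x$ if $\alpha_{Jf}(x)>0$ and $\co Jf(B(x,r))$ consists of isomorphisms for some $r>0$.
\end{defn}

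We abbreviate
$$
m_x(t)=\inf_{\|z-x\|\leq t}\alpha_{Jf}(z),\qquad x\in X,\ t\geq0.
$$

\begin{thm}[{\cite[Theorem 3.7]{JLM}}]\label{main}
Let $f:X\to Y$ be continuous, with a pseudo-Jacobian mapping $Jf$ which is regular at every point and satisfies the chain rule condition. Assume that
\begin{equation}\label{had}
\int_0^\infty m_0(t)\,{\rm d}t=\infty.
\end{equation}
Then $f$ is a homeomorphism of $X$ onto $Y$, and $f^{-1}$ is Lipschitz on bounded sets. Moreover, for all $x_0\in X$ and $\delta>0$,
\begin{equation}\label{balls}
B(f(x_0),\rho)\subset f(B(x_0,\delta)),\quad\text{where}\quad
\rho=\int_0^\delta m_{x_0}(t)\,{\rm d}t.
\end{equation}
\end{thm}

We use Ekeland's principle \cite[Theorem 1.1]{Ekeland} in the following form. {\it If $(M,d)$ is a complete metric space, $\psi:M\to[0,\infty)$ is lower semicontinuous, $z_0\in M$ and $\varepsilon>0$, then there is $z\in M$ such that $\psi(z)\leq\psi(z_0)$ and $\psi(z)<\psi(w)+\varepsilon d(w,z)$ for all $w\neq z$.}

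The lemma below is a weighted form of the Takahashi-type lemma \cite[Lemma 3]{IZ}. Weights of this kind are familiar from Zhong's variational principle \cite{Zhong}, which is known to follow from Ekeland's, and we claim no novelty for the lemma itself.

\begin{lema}\label{zero}
Let $(M,d)$ be a complete metric space, $z_0\in M$, $\varphi:M\to[0,\infty)$ lower semicontinuous, and $m:[0,\infty)\to(0,\infty)$ nonincreasing. Suppose that, whenever $\varphi(z)>0$ and $0<\alpha<m(d(z,z_0))$, there is $w\neq z$ with
$$
\varphi(w)\leq\varphi(z)-\alpha\,d(w,z).
$$
If $\delta>0$ and $\varphi(z_0)<\int_0^\delta m(t)\,{\rm d}t$, then $\varphi$ has a zero in $B(z_0,\delta)$. In particular, $\varphi$ has a zero if $\int_0^\infty m(t)\,{\rm d}t=\infty$.
\end{lema}

\begin{proof}
Put $H(s)=\int_0^s m(t)\,{\rm d}t$. Choose $0<\theta<1$ with $\varphi(z_0)<\theta H(\delta)$, and $0<\varepsilon<(1-\theta)m(\delta)$. Let $z$ be the point given by Ekeland's principle for
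$$
\psi=\varphi+\theta H(d(\cdot,z_0)),
$$
and let $s=d(z,z_0)$. From $\theta H(s)\leq\psi(z)\leq\varphi(z_0)<\theta H(\delta)$ we get $s<\delta$, so that $\alpha:=\theta m(s)+\varepsilon<m(s)$. As $m$ is positive and nonincreasing, $H(s')-H(s)\leq m(s)|s'-s|$ for all $s'\geq0$. Therefore, for every $w\neq z$,
$$
\varphi(z)-\varphi(w)<\theta\bigl(H(d(w,z_0))-H(s)\bigr)+\varepsilon d(w,z)\leq\alpha\,d(w,z).
$$
By the hypothesis, this is possible only if $\varphi(z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x\in X$ and $0<\alpha<\alpha_{Jf}(x)$. Proposition \ref{expansion}, and Proposition \ref{descent} with $\beta=\alpha_{Jf}(x)$, give the only two facts about $Jf$ that we need:
\begin{enumerate}
\item[(E)] $f$ is $\alpha$-expanding on some ball centered at $x$;
\item[(D)] if $y\neq f(x)$, then $\|f(w)-y\|\leq\|f(x)-y\|-\alpha\|w-x\|$ for some $w\neq x$.
\end{enumerate}
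Each $m_x$ is finite and nonincreasing, and
\begin{equation}\label{shift}
m_x(t)\geq m_0(\|x\|+t).
\end{equation}
By \eqref{had}, each $m_x$ has infinite integral, and hence is positive everywhere.

\medskip

{\it Surjectivity.} Let $y\in B(f(x_0),\rho)$. By (D), Lemma \ref{zero} applies to $\varphi=\|f(\cdot)-y\|$ on $X$, with $z_0=x_0$ and $m=m_{x_0}$. It gives a solution of $f(x)=y$ in $B(x_0,\delta)$. This proves \eqref{balls}, and letting $\delta\to\infty$ shows that $f$ is onto.

\medskip

{\it Injectivity.} Suppose that $f(a)=f(b)=y$. Let $M$ be the set of continuous paths $p:[0,1]\to X$ from $a$ to $b$, which is complete in the uniform metric, and fix $p_0\in M$. The function
$$
\varphi(p)=\max_{0\leq t\leq1}\|f(p(t))-y\|
$$
is lower semicontinuous on $M$, being a supremum of continuous functions. We check the hypothesis of Lemma \ref{zero} with $z_0=p_0$ and $m(s)=m_0(\|p_0\|_\infty+s)$.

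Let $\varphi(p)>0$ and $0<\alpha<m(\|p-p_0\|_\infty)$. Then $\alpha<\alpha_{Jf}(p(t))$ for all $t$. By (E) and the compactness of $p([0,1])$, there is $r>0$ such that $f$ is $\alpha$-expanding on each ball $B(p(t),2r)$. Take $0<\lambda<1$ with $\lambda\varphi(p)<r\,m_0(\|p\|_\infty+r)$. By \eqref{balls} and \eqref{shift}, for each $t$ there is $q(t)\in B(p(t),r)$ such that
$$
f(q(t))=(1-\lambda)f(p(t))+\lambda y.
$$
Since $f$ is $\alpha$-expanding on $B(p(t),2r)$,
\begin{align*}
\alpha\|q(t)-p(t)\|&\leq\lambda\|f(p(t))-y\|,\\
\alpha\|q(s)-q(t)\|&\leq\|f(p(s))-f(p(t))\|\quad\text{if }\|p(s)-p(t)\|<r.
\end{align*}
The first inequality shows that $q(0)=a$ and $q(1)=b$, and the second that $q$ is continuous. So $q\in M$ and, by the first inequality again,
$$
\varphi(q)=(1-\lambda)\varphi(p)\leq\varphi(p)-\alpha\|q-p\|_\infty.
$$
Also $q\neq p$, because $\varphi(q)<\varphi(p)$.

As $m$ has infinite integral, Lemma \ref{zero} gives a zero of $\varphi$, that is, a path from $a$ to $b$ in $f^{-1}(y)$. This set is discrete by (E), so $a=b$.

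\medskip

{\it The inverse.} Since $f$ is injective, \eqref{balls} with $x_0=x$ and $\delta=\|z-x\|$ yields
\begin{equation}\label{growth}
\|f(z)-f(x)\|\geq\int_0^{\|z-x\|}m_x(t)\,{\rm d}t\quad\text{for all }x,z\in X.
\end{equation}
Taking $x=0$, we see that the preimage of a bounded set lies in some ball $B(0,R)$. By \eqref{growth} and \eqref{shift}, $f$ is $m_0(3R)$-expanding on that ball. Thus $f^{-1}$ is Lipschitz on bounded sets, and in particular continuous.
\end{proof}

When $\alpha_X=\inf_x\alpha_{Jf}(x)>0$, inequality \eqref{growth} shows at once that $f^{-1}$ is $\alpha_X^{-1}$-Lipschitz on $Y$, which is \cite[Corollary 3.8]{JLM}.

\medskip

We close with the supplement announced in the Introduction. The chain rule condition served only to obtain (D). For locally Lipschitz maps, the classical method of continuity gives (D) without it. This removes the reflexivity and compactness assumptions from \cite[Corollary 3.9]{JLM}. For other local inversion results in Banach spaces, see \cite{Pales} and \cite{IJLZ}; we make no claim of priority for the local step below.

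\begin{cor}\label{lip}
Let $f:X\to Y$ be locally Lipschitz, with a pseudo-Jacobian mapping which is regular at every point and satisfies \eqref{had}. Then all the conclusions of Theorem \ref{main} hold.
\end{cor}

\begin{proof}
We must verify (D). Given $x\in X$ and $0<\alpha<\alpha_{Jf}(x)$, choose an open ball $U$ centered at $x$ such that $f$ is Lipschitz on $U$ and $\co Jf(U)$ consists of isomorphisms of co-norm at least $\alpha$. Fix $T\in Jf(x)$ and a Lipschitz constant $L$ for $f-T$ on $U$. For $0\leq t\leq1$, the map $f_t=(1-t)T+tf:U\to Y$ has the pseudo-Jacobians $(1-t)T+tJf(z)\subset\co Jf(U)$. By Proposition \ref{expansion}, it is $\alpha$-expanding.

Suppose that $V=f_t(U)$ is open and $c=|s-t|L/\alpha<1$. Then $f_s(U)=({\rm Id}+k)(V)$, where $k=(s-t)(f-T)\circ f_t^{-1}$ is $c$-Lipschitz on $V$. This set is open. Indeed, if $v+r\overline{B}_Y\subset V$ and $\|y-v-k(v)\|\leq(1-c)r$, then $y-k(\cdot)$ is a contraction of $v+r\overline{B}_Y$ into itself, and so has a fixed point. Starting from the open set $f_0(U)=T(U)$, we conclude in finitely many steps that $f(U)$ is open.

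Now let $y\neq f(x)$. For small $\lambda>0$ there is $w\in U\setminus\{x\}$ with $f(w)=(1-\lambda)f(x)+\lambda y$, and then
$$
\|f(x)-y\|-\|f(w)-y\|=\|f(w)-f(x)\|\geq\alpha\|w-x\|.
$$
This is (D).
\end{proof}

\end{document}
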